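\documentclass[12pt,a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[cm]{fullpage}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\mad}{mad}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\K}{\mathcal{K}}

\begin{document}

\title{List edge and total colourings of graphs of bounded degeneracy}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that a $k$-degenerate graph, and in particular a graph of treewidth $k$, has list edge chromatic number $\Delta$ and list total chromatic number $\Delta+1$ once its maximum degree $\Delta$ is at least $(2+o(1))k$. Meeks and Scott obtained this conclusion from a bound exponential in the treewidth, and the best earlier bounds were quadratic. For $n$-vertex graphs with $\Delta$ large and at least $(\log n)^{10}$, we show that it is enough for the maximum average degree to be at most $\Delta-\Delta^{8/9}$, which is asymptotically best possible. For ordinary edge and total colouring, this second result holds for all $n$.
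\end{abstract}

\section{Introduction}

A graph of maximum degree $\Delta$ needs at least $\Delta$ colours for its edges, and at least $\Delta+1$ for its edges and vertices together. In sparse graphs these trivial bounds are often attained. A $k$-degenerate graph is $\Delta$-edge-colourable when $\Delta\ge 2k$ (Vizing \cite{vizing}); for graphs of treewidth $k\ge4$ this has been lowered to $2k-1$ (Bruhn, Gellert and Lang \cite{bgl}). For total colouring, $\Delta+1$ colours suffice for $k$-degenerate graphs when $\Delta\ge 4k+3$ (Isobe, Zhou and Nishizeki \cite{izn}), and for graphs of treewidth $k\ge 3$ when $\Delta\ge 3k-3$ (Bruhn, Lang and Stein \cite{bls}).

Much less is known when the colours must be taken from lists. Meeks and Scott \cite{ms} proved that \textsc{List Edge Chromatic Number} and \textsc{List Total Chromatic Number} are fixed parameter tractable, parameterised by treewidth, by means of the following theorem.

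\begin{thm}[\cite{ms}]\label{old}
If $G$ has treewidth at most $k$ and maximum degree $\Delta\ge (k+2)2^{k+2}$, then $\ch'(G)=\Delta$ and $\ch_T(G)=\Delta+1$.
\end{thm}

The strongest results of this kind that we know of are quadratic in $k$. Borodin, Kostochka and Woodall \cite{bkw} reach the same conclusion for graphs of large maximum degree with maximum average degree at most $\sqrt{2\Delta}$, so that $\Delta\ge 2k^2$ suffices. Bruhn, Lang and Stein \cite{bls} show that $\ch'(G)=\Delta$ when $G$ has treewidth $k$ and $\Delta\ge (k+3)^2/2$. Their linear bound, quoted above and mentioned in \cite{ms}, concerns total colouring \emph{without} lists. They point out that a linear bound for $\ch'$ would follow from the List Edge Colouring Conjecture, which asserts that $\ch'(G)=\chi'(G)$ for every graph. That conjecture remains open, and its analogue for total colouring has recently been disproved (Noel \cite{noel}).

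In Section \ref{degenerate} we prove a linear bound for both list problems: the conclusion of Theorem \ref{old} holds for every $k$-degenerate graph with
$$\Delta\ge 2k+O(k^{19/20}).$$
This asymptotically matches the best bounds known for edge-colouring without lists. For large $k$ it improves the bounds for total colouring even without lists. It is within a factor $2+o(1)$ of the truth, as there are graphs of treewidth $k$ with $\Delta=k+\lfloor\sqrt k\rfloor$ and $\chi'=\Delta+1$ for infinitely many $k$ \cite{bgl}.

In Section \ref{average} we use a different method to show that, for large $\Delta$, maximum average degree at most $\Delta-\Delta^{8/9}$ is enough, provided that no colour lies in too many distinct lists. The proviso is automatic for ordinary colouring, and also for graphs with at most $\exp(\Delta^{1/10})$ vertices. Complete graphs show that the bound cannot be raised to $\Delta$. For comparison, work on the average degree of critical graphs gives $\chi'(G)=\Delta$ when the maximum average degree is less than $2(\Delta+1)/3$ (Woodall \cite{woodall}) or at most $(3/4-o(1))\Delta$ (Cao and Chen \cite{caochen}); Cao and Chen reach $(1-o(1))\Delta$ for critical graphs of large minimum degree.

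We first fix our notation and recall the standard tools we need.

\subsection{Problems considered}

All graphs are finite and simple. An edge-colouring is \emph{proper} if edges sharing a vertex have different colours. A \emph{total colouring} also colours the vertices, and is proper if in addition each edge and its two ends have three different colours. The least numbers of colours needed are $\chi'(G)$ and $\chi_T(G)$. In a \emph{list} colouring, each edge or vertex $x$ to be coloured must take its colour from a given set $L_x$. We write $\ch'(G)$ for the least $N$ such that a proper list edge-colouring exists whenever all lists have size $N$, and define $\ch_T(G)$ in the same way for total colourings. Clearly $\ch'(G)\ge\chi'(G)\ge\Delta(G)$ and $\ch_T(G)\ge\chi_T(G)\ge\Delta(G)+1$, so only upper bounds need proof.

\subsection{Treewidth, degeneracy and average degree}

A graph is \emph{$k$-degenerate} if its vertices can be ordered so that each has at most $k$ earlier neighbours. Graphs of treewidth at most $k$ are $k$-degenerate, and this is the only property of treewidth that our colouring arguments use. The \emph{maximum average degree} $\mad(G)$ is the largest average degree of a subgraph of $G$. Every graph is $\lfloor\mad(G)\rfloor$-degenerate, and a $k$-degenerate graph has $\mad(G)\le 2k$.

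\subsection{Probabilistic tools}

We use the following form of the Chernoff bound. If $Y$ is a sum of independent random variables with values in $[0,1]$, $\E Y\le\nu$ and $0<x\le\nu$, then
$$\Pr(|Y-\E Y|\ge x)\le 2\exp(-x^2/3\nu).$$
We also use the Lov\'asz Local Lemma: if each of finitely many events has probability at most $1/(\mathrm{e}(D+1))$ and is mutually independent of all but at most $D\ge1$ of the others, then with positive probability none of them occurs. See \cite{mr} for background on both. Logarithms are natural.

\section{Graphs of Bounded Degeneracy}\label{degenerate}

Our main theorem is as follows.

\begin{thm}\label{main}
There is an absolute constant $C$ such that, for every $k\ge1$, every $k$-degenerate graph $G$ with maximum degree $\Delta\ge 2k+Ck^{19/20}$ satisfies $\ch'(G)=\Delta$ and $\ch_T(G)=\Delta+1$.
\end{thm}

In particular, the condition $\mad(G)\le\sqrt{2\Delta}$ of \cite{bkw} can be relaxed to $\mad(G)\le(1/2-o(1))\Delta$. We have not tried to optimise the exponent, and $C$ is large, so the quadratic bounds remain better for small $k$.

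\subsection{Background}

The proofs in \cite{bkw,bls,ms} remove a bipartite subgraph, colour the rest by induction, and extend the colouring using Galvin's method \cite{galvin}. We instead move along a degeneracy ordering, and at each vertex colour all the edges to later vertices at once. When $\Delta>2k$, each of these edges has some usable colour, whatever has happened before. The difficulty is that a vertex of degree $\Delta$ may need \emph{every} colour on its lists, so we must prevent a colour from becoming blocked at all of its later neighbours.

To do this we choose the colours randomly and keep track of martingale weights. Weights of this kind go back to Kahn \cite{kahn}. Martingale weights and vertex-by-vertex rounding are also used in online edge-colouring \cite{bsvw,cpw}. In those results there are spare colours, whereas here there are none.

The order of $G$ is not bounded in terms of $\Delta$, so we need a local lemma, but our choices depend on one another along arbitrarily long chains. The next lemma copes with this. Its proof is the rounding argument of Harvey, Srivastava and Vondr\'ak \cite[Section 4.1]{hsv}, carried over from independent variables to adaptive choices. It uses standard properties of the independence polynomial \cite{ss,shearer}, which we prove as we go.

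\begin{lma}\label{lll}
Let $\K_1,\dots,\K_n$ be subsets of a finite set $\A$. Call two elements adjacent if some $\K_i$ contains both, and suppose that each element is adjacent to at most $D\ge1$ others. Consider a process with $n$ steps which maintains non-negative numbers $(p_A)_{A\in\A}$, each initially at most $1/(\mathrm{e}(D+1))$. Suppose that, whenever $i-1$ steps have been completed and every $p_A$ is less than $1$, there is a probability distribution on finitely many ways of performing step $i$ such that
\begin{enumerate}
\item $p_A$ is unchanged for $A\notin\K_i$, and
\item the expected new value of $p_A$ is at most its old value for $A\in\K_i$.
\end{enumerate}
Then all $n$ steps can be completed.
\end{lma}
\begin{proof}
For $U\subseteq\A$ let $Q(U)=\sum_I\prod_{A\in I}(-p_A)$, summing over the independent subsets $I$ of $U$. Let $\Gamma[A]$ consist of $A$ and its neighbours. If $\K$ is a clique, then
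\begin{equation}\label{rec}
Q(U)=Q(U\setminus\K)-\sum_{A\in U\cap\K}p_A\,Q(U\setminus\Gamma[A]).
\end{equation}
Call the numbers \emph{safe} if $Q(U)>0$ for every $U$. Taking $U=\{A\}$ shows that safe numbers are all less than $1$, so it is enough to keep them safe.

They are safe initially. To see this, set $x=1/(D+1)$ and show by induction on $|U|$ that $Q(U)\ge(1-x)Q(U-A)>0$ for $A\in U$. The inductive hypothesis gives $Q(U\setminus\Gamma[A])\le(1-x)^{-D}Q(U-A)\le \mathrm{e}\,Q(U-A)$, and then \eqref{rec} with $\K=\{A\}$ gives the claim.

Next, for safe numbers, sets $U\subseteq U'$ and any set $B$, we have
\begin{equation}\label{mono}
\frac{Q(U\setminus B)}{Q(U)}\le\frac{Q(U'\setminus B)}{Q(U')}.
\end{equation}
We prove this by induction on $|U'|$. Removing the elements of $B$ one at a time, we may assume that $B=\{A\}$. If $A\notin U$, the left side is $1$ and the right side is at least $1$ by \eqref{rec}. If $A\in U$, then
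$$\frac{Q(U)}{Q(U-A)}=1-p_A\frac{Q(U\setminus\Gamma[A])}{Q(U-A)}.$$
By the inductive hypothesis for $U-A\subseteq U'-A$, this is at least the corresponding expression for $U'$, as required.

Now suppose that the numbers are safe before step $i$. For $A\in\K_i$ set $r_A(U)=Q(U\setminus\Gamma[A])/Q(U\setminus\K_i)$. Since $\K_i\subseteq\Gamma[A]$, neither the numerator nor the denominator changes in this step. By \eqref{mono} we have $0<r_A(U)\le r_A(\A)$, and by \eqref{rec} we have $\sum_{A\in\K_i}p_Ar_A(\A)<1$. The expectation of this sum does not increase, so it is still less than $1$ for some outcome of the step. For that outcome, \eqref{rec} shows that every $Q(U)$ remains positive.
\end{proof}

\subsection{Results and Proofs}

Let $G$ be as in Theorem \ref{main}. We treat both problems together, with lists of size $N=\Delta$ in the edge case and $N=\Delta+1$ in the total case. By taking $C$ large we may assume that $N$ is as large as we like. Considering $N\le4k$ and $N>4k$ separately, we may also assume that $N-2k-1\ge10N^{19/20}$. Set
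$$\eps=N^{-1/20},\qquad q=\eps^{12},\qquad a=N-k-1,\qquad b=a-5\eps N.$$
Then $a\ge N/2$, $b-k\ge5\eps N$ and $a/b\ge1+5\eps$.

Order the vertices so that each has at most $k$ earlier neighbours, and direct each edge towards its later end. Write $E_v$ for the set of out-edges of $v$. We process the vertices in order, colouring $E_v$ at \emph{step $v$}. In the total case, step $v$ begins by giving $v$ a colour from its list that is not used on its in-edges or its earlier neighbours; this is possible as $N>2k$. Let $S$ be the set of colours then present on $v$ and its in-edges. In both cases,
\begin{equation}\label{S}
N-|S|\ge\max\{a,|E_v|\}.
\end{equation}

Let $t(w)\le k$ be the number of in-edges of $w$ coloured so far. For $e=vw\in E_v$, the pair $(e,c)$ is \emph{available} if $c\in L_e\setminus S$ and no in-edge of $w$ has colour $c$. We define its \emph{capacity} by
$$\kappa(e,c)=\frac1{b-t(w)}\le\frac1{\eps N},$$
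and give all other pairs capacity $0$. A random assignment of distinct colours to the edges of $E_v$ is \emph{admissible} if the probability $y(e,c)$ that $e$ receives $c$ is at most $\kappa(e,c)$, for all $e$ and $c$. Every outcome of an admissible assignment extends the current proper list colouring.

For each vertex $w$ and colour $c$ we keep a \emph{weight} $Z(w,c)$, initially $1$. When an admissible assignment is used at step $v$, we make the following update for every $e=vw\in E_v$ and every colour $c$. If $e$ receives $c$, we say that $(w,c)$ is \emph{hit} and set $Z(w,c)$ to $0$. Otherwise we divide $Z(w,c)$ by $1-y(e,c)$. The update preserves the expectation of each weight. Since $1-y(e,c)\ge(b-t(w)-1)/(b-t(w))$, induction gives
\begin{equation}\label{Z}
0\le Z(w,c)\le\frac b{b-t(w)}\le\frac1\eps .
\end{equation}
In particular, at the start of step $v$,
\begin{equation}\label{kZ}
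\kappa(e,c)\ge Z(w,c)/b\qquad\text{for all } e=vw\in E_v \text{ and } c\in L_e\setminus S.
\end{equation}

For an edge $e$ with head $w$, let $X(e,c)=Z(w,c)-1$ if $c\in L_e$, and $X(e,c)=0$ otherwise. Thus $|X(e,c)|\le1/\eps$. We extend $X$ and $\kappa$ to sets of pairs by summation, write $X(I,K)$ for $X(I\times K)$, and write $\overline K$ for the set of colours not in $K$.

Let $P_v=\{(e,c):e\in E_v,\ c\in L_e\}$. The \emph{test sets} of $v$ are the following subsets of $P_v$, of which there are at most $4N^2$:
\begin{itemize}
\item $\{e\}\times L_e$, for $e\in E_v$;
\item $P_v\cap(E_v\times\{c\})$, for each colour $c$ on a list of $E_v$;
\item $\{e\}\times(L_e\setminus L_f)$, for $e,f\in E_v$;
\item $\Lambda_f=\{(e,c)\in P_v:c\notin L_f\}$, for $f\in E_v$.
\end{itemize}
We say that $v$ is \emph{balanced} if
\begin{align}
|X(T)|&\le\eps^4(|T|+N)&&\text{for every test set $T$ of $v$, and}\label{lin}\\
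\textstyle\sum_cX(e,c)X(f,c)&\le\eps^7N&&\text{for all distinct $e,f\in E_v$.}\label{quad}
\end{align}

The first of our two lemmas shows that, at a balanced vertex, the capacities satisfy a Hall-type condition with room to spare. Consider step $v$, a set $I\subseteq E_v$, and a set $J$ of colours with $J\cap S=\emptyset$ and $|J|<|I|$. Set
$$K=S\cup J,\qquad s=\frac1{|I|}\sum_{e\in I}|L_e\setminus K|,\qquad \mu=|I|\min\{1,s/a\}.$$
By \eqref{S} we have $|K|<N$ and $s\ge N-|S|-|J|\ge\max\{a,|E_v|\}-|J|$. Hence
\begin{equation}\label{Is}
s\ge1,\qquad |E_v\setminus I|<s,\qquad |I|+s>a .
\end{equation}
We also have
\begin{equation}\label{mu}
\mu\ge|I|-|J|\qquad\text{and}\qquad\mu\ge\tfrac12\min\{|I|,s\}.
\end{equation}
The first inequality holds because $s/a\ge1-|J|/(N-|S|)$ and $|I|\le N-|S|$; the second holds because $\max\{|I|,s\}\ge a/2$. Finally, some $f\in I$ has $|L_f\setminus K|\le s$, and as $|K|<|L_f|$ this gives
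\begin{equation}\label{f}
|K\setminus L_f|\le|L_f\setminus K|\le s .
\end{equation}

\begin{lma}\label{hall}
If $v$ is balanced at the start of step $v$, then $\kappa(I,\overline J)\ge(1+3\eps)\mu$ for all $I$ and $J$ as above.
\end{lma}
\begin{proof}
Suppose first that $|I|\le\eps N$. Each edge $vw\in I$ has at least $a-t(w)-|J|\ge b-t(w)+4\eps N$ available colours outside $J$. Each has capacity $1/(b-t(w))$, so $\kappa(I,\overline J)\ge(1+4\eps)|I|$, which is enough.

Now let $|I|>\eps N$. We will show that
\begin{equation}\label{disc}
|X(I,\overline K)|\le\eps|I|s .
\end{equation}
This suffices, since \eqref{kZ} then gives
$$\kappa(I,\overline J)\ge\frac{|I|s+X(I,\overline K)}b\ge(1-\eps)(1+5\eps)\frac{|I|s}a\ge(1+3\eps)\mu .$$

Suppose that $s\ge2\eps^{5/2}N$. By the Cauchy--Schwarz inequality and \eqref{quad},
$$X(I,K)^2\le N\sum_c\Big(\sum_{e\in I}X(e,c)\Big)^2\le N\big(|I|N\eps^{-2}+|I|^2\eps^7N\big)\le2\eps^7N^2|I|^2,$$
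where we used $|I|>\eps N\ge\eps^{-9}$. By \eqref{lin}, the sum of $X(e,c)$ over all $e\in I$ and all colours $c$ has absolute value at most $2\eps^4N|I|$. Subtracting, we get $|X(I,\overline K)|\le2\eps^{7/2}N|I|\le\eps|I|s$.

Suppose instead that $s<2\eps^{5/2}N$, so that $|I|\ge N/3$ by \eqref{Is}. Take $f$ as in \eqref{f}. Then $|L_e\setminus L_f|\le|L_e\setminus K|+s$ for every $e$, and fewer than $s$ edges of $E_v$ lie outside $I$, so $|\Lambda_f|\le2s|I|+sN\le3sN$. The sets $\overline K$ and $\overline{L_f}$ differ in at most $2s$ colours. Applying \eqref{lin} to $\Lambda_f$ and to the test sets of these colours gives
$$|X(E_v,\overline K)|\le\eps^4(3sN+N)+2s\cdot2\eps^4N\le8\eps^4sN .$$
For a single edge $e$, applying \eqref{lin} to $\{e\}\times(L_e\setminus L_f)$ gives $|X(\{e\},\overline K)|\le2\eps^4N+2s/\eps$. Removing the edges of $E_v\setminus I$, we conclude that
$$|X(I,\overline K)|\le10\eps^4sN+2s^2/\eps\le(10\eps^4+4\eps^{3/2})sN\le\eps|I|s .\qedhere$$
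\end{proof}

Lemma \ref{hall} already yields an admissible assignment. We also need to ensure that a single step cannot hit too much of any test set, and for this we first pass to a sparse random set of pairs. The edges leaving a vertex have distinct heads, so we may identify each pair $(e,c)$ in a test set with $(w,c)$, where $w$ is the head of $e$. Call two vertices (possibly equal) \emph{close} if they have a common out-neighbour. Each vertex is close to at most $kN\le N^2$ vertices, and step $v$ affects only the test sets of vertices close to $v$.

\begin{lma}\label{round}
If $v$ is balanced at the start of step $v$, then there is an admissible assignment for $E_v$ in which every outcome hits at most $2q(|T|+N)$ pairs of each test set $T$ of each vertex.
\end{lma}
\begin{proof}
Keep each available pair independently with probability $q$. Let $\kappa'(e,c)=\kappa(e,c)/((1+\eps)q)$ if $(e,c)$ is kept, and $\kappa'(e,c)=0$ otherwise. Call the sample \emph{good} if
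\begin{enumerate}
\item[(a)] $\kappa'(I,\overline J)\ge|I|-|J|$ for every $I\subseteq E_v$ and every set $J$ of colours, and
\item[(b)] for each test set $T$, at most $2q(|T|+N)$ kept pairs $(vw,c)$ have $(w,c)\in T$.
\end{enumerate}
We claim that the sample is good with probability at least $1/(1+\eps)$. At most $4N^4$ test sets are relevant to (b), and by the Chernoff bound each fails with probability at most $2\exp(-qN/3)$.

For (a), we may assume that $|J|<|I|$, that $J\cap S=\emptyset$, and that every colour of $J$ is on a list of $E_v$. Now $\kappa'(I,\overline J)$ is a sum of independent variables with values in $[0,1/(\eps qN)]$, and its mean is at least $(1+\eps)\mu$ by Lemma \ref{hall}. Let $m=\lceil\min\{|I|,s\}\rceil$, so that $1\le m\le4\mu$ by \eqref{Is} and \eqref{mu}. The Chernoff bound gives
$$\Pr\big(\kappa'(I,\overline J)<\mu\big)\le2\exp(-\eps^3qN\mu/12)\le2\exp(-mN^{1/4}/48).$$
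At most $N^{6m}$ pairs $(I,J)$ give each value of $m$. Indeed, if $|I|\le m$ then $I$ and $J$ are subsets of size at most $m$ of sets of size at most $N$ and $N^2$. If $s\le m$ then $(I,J)$ is determined by the edge $f$ of \eqref{f} and the sets $E_v\setminus I$, $L_f\setminus K$ and $K\setminus L_f$. These are subsets of size at most $m$ of sets of size at most $N$, $N$ and $N^2+N$. Summing over $m$, and recalling that $\mu\ge|I|-|J|$, proves the claim.

Fix a good sample. Form a network with arcs of capacity $1$ from a source to each $e\in E_v$, of capacity $\kappa'(e,c)$ from $e$ to each colour $c$, and of capacity $1$ from each colour to a sink. A cut has capacity $|E_v\setminus I|+\kappa'(I,\overline J)+|J|$ for some $I$ and $J$, and this is at least $|E_v|$ by (a). So there is a fractional matching of edges to colours which covers $E_v$ and is bounded by $\kappa'$. As the bipartite matching polytope is integral, it is a convex combination of matchings which cover $E_v$ and use only kept pairs.

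Our assignment is obtained by choosing a sample conditioned on being good, and then a matching from the corresponding convex combination. The probability that $e$ receives $c$ is at most $\E(\kappa'(e,c)\mid\text{good})\le(1+\eps)\E\kappa'(e,c)=\kappa(e,c)$, and (b) bounds the number of hits.
\end{proof}

It remains to keep the vertices balanced.

\begin{proof}[Proof of Theorem \ref{main}]
Let $\A$ index the following quantities, for every vertex $u$: the sums $X(T)$ and $-X(T)$ for each test set $T$ of $u$, and the sums $\sum_cX(e,c)X(f,c)$ for distinct $e,f\in E_u$. All are initially $0$, and at most $10N^2$ belong to each vertex. Let $\K_v$ consist of those belonging to vertices close to $v$; the others do not change at step $v$. In the sense of Lemma \ref{lll}, each quantity is adjacent to at most $D=10N^6$ others.

Suppose that steps are performed using Lemma \ref{round}. For each quantity $Y$ we find numbers $R\le M$ with the following properties, where expectations are over the current step only:
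\begin{itemize}
\item the change $\xi$ in $Y$ in any step satisfies $\E\xi\le0$ and $|\xi|\le R$;
\item the sum of $\E|\xi|$ over the steps performed is at most $M$.
\end{itemize}
A weight $Z(w,c)$ changes in at most $k\le N$ steps. In each, its expected absolute change is $2y(e,c)Z(w,c)\le2/(\eps^2N)$, where $e$ is the in-edge of $w$ being coloured. These terms therefore sum to at most $2/\eps^2$. Also, by \eqref{Z}, a weight decreases by at most $1/\eps$ if it is hit, and increases by at most $y(e,c)/\eps$ if it is not.

Let $Y=\pm X(T)$, so that $\E\xi=0$, and put $h=2q(|T|+N)$. At most $h$ pairs of $T$ are hit in any outcome, so their probabilities of being hit also sum to at most $h$. The total decrease and the total increase of the weights in $T$ are thus each at most $h/\eps$. We may take $R=h/\eps$ and $M=2(|T|+N)/\eps^2$, which gives
\begin{equation}\label{RM1}
\sqrt{RM}=2\eps^{9/2}(|T|+N).
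\end{equation}

Now let $Y=\sum_cX(e,c)X(f,c)$, where $e$ and $f$ have heads $w\ne w'$. In one step the pairs $(w,c)$ and $(w',c)$ cannot both be hit. If they are hit with probabilities $y$ and $y'$ (possibly zero), then the product $Z(w,c)Z(w',c)$ is multiplied in expectation by
$$\frac{1-y-y'}{(1-y)(1-y')}\le1 .$$
Each weight keeps its expectation, so $\E\xi\le0$. Moreover, $|\xi|$ is at most $1/\eps$ times the sum of the absolute changes of $Z(w,c)$ and $Z(w',c)$ over $c\in L_e\cap L_f$. In one step, the absolute changes of the weights at a single vertex sum to at most $2/\eps$. We may take $R=4/\eps^2$ and $M=4N/\eps^3$, which gives
\begin{equation}\label{RM2}
\sqrt{RM}=4\eps^{15/2}N .
\end{equation}

For each $Y$, let $\lambda=(RM)^{-1/2}$, let $\Sigma$ be the sum of $\E|\xi|$ over the steps completed so far, and define
$$p_Y=N^{-7}\exp(\lambda Y-\Sigma/M).$$
Initially $p_Y=N^{-7}\le1/(\mathrm{e}(D+1))$. Since $|\lambda\xi|\le1$ and $\E\xi\le0$, we have
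$$\E\exp(\lambda\xi)\le1+\lambda^2\E\xi^2\le\exp(\E|\xi|/M),$$
so no step increases $p_Y$ in expectation. If $p_Y<1$, then $Y\le(7\log N+1)\sqrt{RM}$. By \eqref{RM1} and \eqref{RM2}, it follows that every vertex is balanced as long as every $p_Y$ is less than $1$, and so Lemma \ref{round} supplies the next step. Lemma \ref{lll} now shows that all the steps can be completed, giving the required colouring.
\end{proof}

The algorithms of \cite{ms} use Theorem \ref{old} to dispose of graphs of large degree, and otherwise work in the line graph or total graph, whose treewidth is at most $(k+1)(\Delta+1)$. With Theorem \ref{main} in its place, this treewidth is at most $(2+o(1))k^2$.

\section{Graphs of Bounded Average Degree}\label{average}

We now allow graphs that are very nearly regular, at the cost of a restriction on the lists. The notation of Section \ref{degenerate} is no longer in force.

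\begin{thm}\label{madthm}
Let $\Delta$ be sufficiently large, and let $G$ be a graph with maximum degree $\Delta$ and $\mad(G)\le\Delta-\Delta^{8/9}$. Suppose that each edge has a list of size $\Delta$ (respectively, each edge and vertex has a list of size $\Delta+1$), and that no colour lies in more than $\exp(\Delta^{1/9})$ distinct lists. Then $G$ has a proper list edge-colouring (respectively, total colouring).
\end{thm}

Equal lists are counted only once, so the following is immediate.

\begin{cor}
If $\Delta(G)=\Delta$ is sufficiently large and $\mad(G)\le\Delta-\Delta^{8/9}$, then $\chi'(G)=\Delta$ and $\chi_T(G)=\Delta+1$. If also $G$ has at most $\exp(\Delta^{1/10})$ vertices, then $\ch'(G)=\Delta$ and $\ch_T(G)=\Delta+1$.
\end{cor}

We will split the colours into classes and the graph into bipartite subgraphs, and colour each subgraph from its own class. A random splitting into bipartite graphs was used by H\"aggkvist and Janssen \cite{hj} to obtain an approximate bound on $\ch'$. For an exact result we must control the degrees in each subgraph precisely, and must allow for lists that do not split evenly. For the first task we use a variant of Hakimi's orientation theorem \cite{hakimi}.

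\begin{lma}\label{orient}
Let $H$ be a graph and $V\subseteq V(H)$, and suppose that at least $\gamma|U|$ edges join $U$ to $V(H)\setminus U$, for every $U\subseteq V$. Let $m(v)$, $v\in V$, be integers with $|m(v)-d(v)/2|\le\gamma/2$. Then $H$ has an orientation in which each $v\in V$ has in-degree $m(v)$.
\end{lma}
\begin{proof}
Choose an orientation minimising $\sum_{v\in V}|d^-(v)-m(v)|$, and suppose that the term for $v$ is non-zero. Reversing all edges and replacing $m$ by $d-m$ if necessary, we may assume that $d^-(v)>m(v)$. Let $U$ be the set of vertices from which $v$ can be reached, including $v$. Each $u\in U$ lies in $V$ and has $d^-(u)\ge m(u)$, as otherwise reversing a path from $u$ to $v$ would reduce the sum. No edge enters $U$, so
$$\sum_{u\in U}m(u)<\sum_{u\in U}d^-(u)=|E(H[U])|\le\sum_{u\in U}\frac{d(u)-\gamma}2\le\sum_{u\in U}m(u),$$
a contradiction.
\end{proof}

For the second task we use Galvin's method \cite{galvin} with lists of varying sizes, in the spirit of \cite{bkw}. The point is that most edges can manage with lists shorter than the degrees of their ends.

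\begin{lma}\label{kernel}
Let $a\ge p\ge1$ and $D$ be integers. Let $H$ be a bipartite graph and $V\subseteq V(H)$, where the vertices of $V$ have degrees between $a+p$ and $D$, and all others have degree at most $1$. Let $A$ be a set of edges of $H$, directed so that all tails lie in $V$ and each $v\in V$ is the tail of exactly $a$ and the head of at most $p$ of them. Suppose that each edge of $A$ with tail $v$ has a list of size at least $d_H(v)$, and that every other edge has a list of size at least $D-a+p$. Then $H$ has a proper list edge-colouring.
\end{lma}
\begin{proof}
It suffices to order the edges at each vertex so that every edge has fewer predecessors, at its two ends together, than colours on its list. Galvin's argument then applies. Choose a colour, and take a stable matching among the edges whose lists contain it, with earlier edges preferred. Give this colour to the matching, and delete both the matching and the colour. Each remaining edge that loses a colour also loses a predecessor, so we can continue until all edges are coloured.

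At $v\in V$, divide the edges into three consecutive blocks. The last block consists of the $a$ edges of $A$ with tail $v$. The first block consists of $p$ other edges, including all edges of $A$ with head $v$. The middle block contains the rest, and has size at most $r=D-a-p$.

Apply K\"onig's edge-colouring theorem to the bipartite graph of tails and heads of $A$. This labels $A$ with $1,\dots,a$ so that edges with a common tail or a common head have different labels. Order each last block by decreasing label, and begin each first block with its edges from $A$ in order of increasing label. An edge of $A$ with label $j$ and tail $v$ then has at most $(d_H(v)-j)+(j-1)<d_H(v)$ predecessors.

Next, properly label with $1,\dots,r$ the edges that are in the middle block at both ends. Put them at the start of the middle blocks, in increasing order on one side of $H$ and decreasing order on the other. Such an edge has at most $2p+r-1<D-a+p$ predecessors. Complete the orders arbitrarily. Any remaining edge has at most $p-1$ predecessors at one end and at most $D-a-1$ at the other.
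\end{proof}

Now let $G$ and the lists be as in Theorem \ref{madthm}, and set
$$\eps=\Delta^{-1/9},\qquad T=\lceil\Delta^{1/8}\rceil,\qquad W=\lceil\Delta^{3/4}\rceil,\qquad s=\Delta^{1/2}.$$
We will repeatedly use the relations
$$1/T=o(\eps),\qquad s=o(\eps W/T),\qquad W=o(\eps\Delta/T).$$
The index $t$ ranges over $\mathbb Z_T$. By the Chernoff bound,
\begin{quote}
$(*)$ a sum of independent indicators with mean at most $(\Delta+1)/T$ differs from its mean by more than $s$ with probability at most $2\exp(-T/4)$.
\end{quote}

Let $V=V(G)$. Form $G'$ by attaching pendant edges until every vertex of $V$ has degree $\Delta$, giving each new edge a copy of an existing edge list. The new vertices will not be coloured. At least $\eps\Delta|U|$ edges of $G'$ leave each $U\subseteq V$, since $\mad(G)\le(1-\eps)\Delta$. By Lemma \ref{orient} we may orient $G'$ so that every vertex of $V$ has in-degree $k=\lceil(1-\eps)\Delta/2\rceil$ and out-degree $\Delta-k$. We also fix an ordering of $V$ in which each vertex has at most $(1-\eps)\Delta$ earlier neighbours.

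We make three random choices in turn. Only the first uses the restriction on the lists.

\begin{prop}\label{classes}
The colours can be partitioned into classes $C_t$ so that, for every list $L_x$ and every $t$, the number $n_t(x)=|L_x\cap C_t|$ is within $s+1$ of $\Delta/T$.
\end{prop}
\begin{proof}
Put each colour into a uniformly random class, independently. By $(*)$, a given list violates the conclusion with probability at most $2T\exp(-T/4)$. It meets at most $(\Delta+1)\exp(\Delta^{1/9})$ other distinct lists, so the Local Lemma applies.
\end{proof}

For each $v\in V$ and each $t$, fix an ordering of the out-edges of $v$ in which $n_t$ is non-decreasing. Call an out-edge \emph{eligible} if it is not among the last $W$ in any of these $T$ orderings. Given an eligible out-edge $e_v$, the \emph{window} $W_t(v)$ is the set of $W$ edges immediately following $e_v$ in ordering $t$. Thus $n_t(e)\ge n_t(e_v)$ for all $e\in W_t(v)$. A \emph{$t$-window edge} is an edge that belongs to $W_t(v)$, where $v$ is its tail.

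\begin{prop}\label{windows}
The edges $e_v$ can be chosen so that, for every $t$, each vertex of $V$ is the head of at most $(1-\eps/2)W$ $t$-window edges.
\end{prop}
\begin{proof}
Choose the $e_v$ independently and uniformly from the eligible edges. A given edge is a $t$-window edge with probability at most $W/(\Delta-k-TW)$, and $\Delta-k-TW\ge(1+\eps/2)\Delta/2$. So the number of $t$-window edges with a given head in $V$ is a sum of independent indicators with mean at most $kW/(\Delta-k-TW)\le(1-\eps)W$. It exceeds $(1-\eps/2)W$ with probability at most $2\exp(-\eps^2W/12)$. Each such event is mutually independent of all but at most $T\Delta^2$ of the others, so the Local Lemma applies.
\end{proof}

In the total case we next choose, for each $v\in V$, the index $\psi(v)$ of the class that will contain its colour. Where $\psi(v)$ is undefined (in the edge case, or for a new vertex), we regard $\psi(v)=t$ as false.

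\begin{prop}\label{types}
We can give each vertex $v$ of $G'$ a vector $\sigma(v)\in\{0,1\}^{\mathbb Z_T}$, give each edge a \emph{type} in $\mathbb Z_T$, and choose $\psi$, so that the following hold for all $v\in V$ and all $t$.
\begin{enumerate}
\item[(i)] The vectors at the ends of an edge of type $t$ differ in both coordinates $t$ and $t+1$.
\item[(ii)] The numbers of in-edges and out-edges of $v$ of type $t$ are within $s$ of $k/T$ and $(\Delta-k)/T$ respectively.
\item[(iii)] At least $(1-1/T)W/T-s$ edges of $W_t(v)$ have type $t$ and a head $w$ with $\psi(w)\ne t$.
\item[(iv)] At most $(1-\eps/2)W/T+s$ in-edges of $v$ are $t$-window edges of type $t$.
\item[(v)] At most $(1-\eps)\Delta/T+s$ earlier neighbours $u$ of $v$ have $\psi(u)=t$.
\end{enumerate}
\end{prop}
\begin{proof}
Choose all the $\sigma(v)$ and $\psi(v)$ independently and uniformly. Each edge then chooses its type uniformly from those permitted by (i), or from $\mathbb Z_T$ if none is permitted. The latter happens with probability at most $(3/4)^{\lfloor T/2\rfloor}$. For fixed $v$, the differences $\sigma(w)-\sigma(v)$ modulo $2$, over the neighbours $w$ of $v$, are independent and uniform. By cyclic symmetry, the types of the edges at $v$ are therefore independent and uniform; they are also independent of $\psi$. By $(*)$, each instance of (ii)--(v) fails with probability at most $4\exp(-T/4)$. Every bad event is determined by the choices made at one vertex, its neighbours and its incident edges. It is thus mutually independent of all but polynomially many (in $\Delta$) of the others, and the Local Lemma applies.
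\end{proof}

Set $a=\lfloor(1-\eps/8)W/T\rfloor$ and $p=\lceil(1-3\eps/8)W/T\rceil$, so that $a-p\ge10s$. For each $v\in V$ select exactly $a$ of the edges counted in (iii), and let $A_t$ be the set of all edges selected for $t$. By (iv), each vertex is the head of at most $p$ edges of $A_t$. Define
$$d_t(v)=\begin{cases}n_t(e_v)-1&\text{if }\psi(v)=t,\\ n_t(e_v)&\text{otherwise.}\end{cases}$$
In both the edge case and the total case, $\sum_td_t(v)=\Delta$ and $|d_t(v)-\Delta/T|\le2s$.

\begin{prop}\label{split}
The edges of $G'$ can be partitioned into bipartite graphs $G_t$ such that $A_t\subseteq E(G_t)$ and each $v\in V$ has degree exactly $d_t(v)$ in $G_t$.
\end{prop}
\begin{proof}
Let $Q_t$ be the graph of edges of type $t$ that are not in $A_t$. Fix $v\in V$, and write $\alpha_t$ and $q_t$ for its degrees in $A_t$ and $Q_t$, and $d_t$ for $d_t(v)$. Then $a\le\alpha_t\le a+p$, and $\alpha_t+q_t$ is within $2s$ of $\Delta/T$ by (ii). Define integers $h_t=h_t(v)$ by $h_0=\lfloor q_0/2\rfloor$ and
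\begin{equation}\label{h}
h_t=h_{t-1}+d_t-\alpha_t-q_{t-1}.
\end{equation}
This is consistent around $\mathbb Z_T$, because $\sum_td_t=\Delta=\sum_t(\alpha_t+q_t)$. Both $|d_t-\alpha_t-q_{t-1}|$ and $|q_t-q_0|$ are at most $4s+p\le W/T$, so $|h_t-q_t/2|\le2W$.

By (ii), the out-degree of each $v\in V$ in $Q_t$ exceeds its in-degree by at least $(\Delta-2k)/T-2s-a$, which is at least $\gamma=\eps\Delta/(2T)$. Summing, we see that at least $\gamma|U|$ edges of $Q_t$ leave each $U\subseteq V$. Since $2W\le\gamma/2$, Lemma \ref{orient} gives a new orientation of $Q_t$ in which each $v\in V$ has in-degree $h_t(v)$ if $\sigma(v)_t=1$, and out-degree $h_t(v)$ if $\sigma(v)_t=0$. By (i), every edge of $Q_t$ has exactly one end with $\sigma(v)_t=1$. Let $H_t$ consist of the edges now directed towards that end. Then each $v\in V$ has degree $h_t(v)$ in $H_t$.

Set $G_t=A_t\cup H_t\cup(Q_{t-1}\setminus H_{t-1})$. These graphs partition the edges, and have the required degrees by \eqref{h}. Every edge of $G_t$ has type $t$ or $t-1$, so coordinate $t$ of $\sigma$ is a bipartition of $G_t$.
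\end{proof}

We can now colour the pieces.

\begin{proof}[Proof of Theorem \ref{madthm}]
In the total case, first colour the vertices of $V$ greedily in the chosen order, giving $v$ a colour from $L_v\cap C_{\psi(v)}$. This is possible by Proposition \ref{classes} and (v), since $\Delta/T-s-1>(1-\eps)\Delta/T+s$.

Give each edge $e$ of $G_t$ the list $L_e\cap C_t$, with the colours of its ends (if any) removed. We apply Lemma \ref{kernel} to $G_t$ and $A_t$, using the original directions on $A_t$ and $D=\lfloor\Delta/T+2s\rfloor$. The degrees $d_t(v)$ lie between $a+p$ and $D$, and every list has size at least $\Delta/T-2s\ge D-a+p$. An edge $e\in A_t$ with tail $v$ and head $w$ has $n_t(e)\ge n_t(e_v)$ and $\psi(w)\ne t$, so its list has size at least $d_t(v)$. Hence each $G_t$ can be properly coloured from these lists. The classes $C_t$ are disjoint, so the colourings combine to give the required colouring of $G$.
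\end{proof}

\section{Conclusions and Open Problems}

For list edge and list total colouring of $k$-degenerate graphs, the trivial lower bounds are attained as soon as $\Delta\ge(2+o(1))k$. We do not know whether the factor $2$ is needed. Bruhn, Gellert and Lang \cite{bgl} conjecture that $\Delta\ge k+\sqrt k$ suffices for ordinary edge-colouring of graphs of treewidth $k$, but even there we know of no bound with a leading constant less than $2$.

The condition on the average degree in Theorem \ref{madthm} is asymptotically optimal, but we have not been able to remove the restriction on the lists. It is used only in Proposition \ref{classes}, which is false without it. A version for arbitrary lists would contain both Theorem \ref{main} and Kahn's bound $\ch'(G)\le(1+o(1))\Delta(G)$ \cite{kahn}.

Finally, our proof of Theorem \ref{main} does not, as it stands, give an efficient algorithm. Can the colourings be found in time polynomial in the size of the input, with an exponent independent of $k$?

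\end{document}
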